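\documentclass[11pt,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}

\title[Invariant measures and mixing for Sturmian unimodal maps]
{Sharp arithmetic conditions for invariant measures and rates of mixing of long-branched Sturmian unimodal maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every irrational angle and every critical order $\ell>1$, we determine whether all, some, or none of the $S$-unimodal maps in the corresponding long-branched Sturmian class have an absolutely continuous invariant probability measure. The answer compares the odd partial quotients of the angle with a weighted version of its continued-fraction denominators. It rests on a scaling invariant which takes every positive value in each class. We also identify the physical measure of every such map, obtain matching upper and lower bounds for the decay of correlations above the threshold for existence, and describe the growth of derivatives along the critical orbit.
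\end{abstract}

\maketitle

\section{Introduction}

A basic question about a smooth unimodal map is how much of its statistical behavior can be read from its kneading data. In general, the kneading sequence does not decide whether there is an absolutely continuous invariant probability measure (acip); see Bruin \cite{Br98}. For long-branched maps, that is, maps with bounded kneading map, Bruin \cite{Br94} reduced the existence of an acip to the integrability of an inducing time. To apply this reduction one must know how fast the closest precritical points approach the turning point.

The long-branched Sturmian classes are modeled on irrational rotations. Their quadratic members were constructed by Bl\'e \cite{Ble}, and their topological and symbolic dynamics were studied in \cite{ABC,AC}. Olivares-Vinales \cite{OV} identified these constructions with one another and improved Bl\'e's criteria for the existence and nonexistence of an acip. Let $a_n$ and $p_n/q_n$ be the partial quotients and convergents of the angle. By \cite[Theorem~1.2]{OV}, a map of critical order $\ell$ has an acip if
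\begin{equation}\label{eq:OV1}
1<\ell\le2\qquad\text{and}\qquad\limsup_{n\to\infty}\ell^{a_{2n+1}}/n<\eta_\ell,
\end{equation}
where $\eta_\ell>0$ is a constant. By \cite[Theorem~1.3]{OV}, a map $f$ has no acip if, for a certain $\Lambda_f>1$,
\begin{equation}\label{eq:OV2}
\sum_{n\ge1}a_{2n+1}(q_{2n}-p_{2n})\Lambda_f^{-q_{2n}}=+\infty.
\end{equation}
Both conditions fail for Lebesgue almost every angle, and no existence statement is made for $\ell>2$.

The closest related results concern circle maps. For maps with a flat interval and exponents $1$ and $\ell$ at its endpoints, Graczyk \cite{Gr} bounded the logarithm of the closest-return distance between the products $\prod(1+a_k/\ell)$ and $\prod(1+\frac{\ell+1}{\ell-1}a_k)$, taken over the indices of one parity. Crovisier, Guarino and Palmisano \cite{CGP} characterized the existence of an acip for bimodal circle maps by the convergence of two series of closest returns. From Graczyk's bounds they deduced a sufficient, non-optimal, Diophantine condition. For the golden-mean rotation number, Palmisano and Tangue \cite{PT} found exact asymptotics of the degenerate geometry, with a constant depending on the map.

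In this paper we replace \eqref{eq:OV1} and \eqref{eq:OV2} by necessary and sufficient conditions, valid for all critical orders, and then describe the statistical behavior on both sides of the threshold.

\subsection{Statement of the main results}

Fix $\gamma=[a_1,a_2,\ldots]\in(0,1/2)\setminus\Q$. As in \cite{OV}, $\cS_\gamma$ is the class of unimodal maps with kneading map
\[Q(k)=\lfloor k\omega\rfloor-\lfloor(k-1)\omega\rfloor,\qquad\omega=\gamma/(1-\gamma),\]
and $\cS_\gamma^\ell$ consists of its $S$-unimodal members of critical order $\ell$; see \S\ref{ss:maps} for the conventions. We write $c$ for the turning point and $c_n=f^n(c)$.

Define the \emph{weighted denominators} $b_n=b_n(\ell)$ by $b_{-1}=0$, $b_0=1$ and
\begin{equation}\label{eq:b}
\begin{aligned}
b_{2n+1}&=\bigl(\ell^{-1}+\ell^{-2}+\cdots+\ell^{-a_{2n+1}}\bigr)b_{2n}+\ell^{-a_{2n+1}}b_{2n-1},\\
b_{2n+2}&=a_{2n+2}\,b_{2n+1}+b_{2n}.
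\end{aligned}
\end{equation}
Note that $b_n(1)=q_n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\gamma\in(0,1/2)\setminus\Q$ and $\ell>1$.
\begin{enumerate}[(1)]
\item Every map in $\cS_\gamma^\ell$ has an acip if and only if $\log a_{2n+1}=o(b_{2n})$.
\item Some map in $\cS_\gamma^\ell$ has an acip if and only if $\log a_{2n+1}=O(b_{2n})$.
\end{enumerate}
\end{theorem}

We shall see that $(1+1/\ell)^n\le b_{2n}=o(q_{2n})$. Thus (1) allows doubly exponential growth of $a_{2n+1}$, whereas \eqref{eq:OV1} allows logarithmic growth. In particular, for almost every angle, all maps of all critical orders have an acip. By (2), condition \eqref{eq:OV2} with any constant larger than $1$ in place of $\Lambda_f$ rules out an acip for all maps of all orders. Since $b_{2n}$ depends only on $a_1,\ldots,a_{2n}$, each of the three possible cases occurs for each $\ell$. For a given angle, maps with and without an acip coexist for at most one value of $\ell$; see Lemma~\ref{lem:compare}.

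To treat an individual map, put
\[\beta=\beta_\ell(\gamma)=\limsup_{n\to\infty}\frac{\log q_{2n+1}}{b_{2n+1}}\in[0,+\infty].\]

\begin{theorem}\label{thm:kappa}
Let $\gamma\in(0,1/2)\setminus\Q$, $\ell>1$ and $f\in\cS_\gamma^\ell$.
\begin{enumerate}[(1)]
\item The following limit exists in $(0,+\infty)$:
\[\kappa(f)=\lim_{n\to\infty}\frac{-\log|c_{q_{2n}}-c|}{b_{2n+1}}.\]
\item The map $f$ has an acip if and only if $\sum_nq_{2n+1}|c_{q_{2n}}-c|<+\infty$. In particular, it has one if $\kappa(f)>\beta$ and has none if $\kappa(f)<\beta$.
\item The empirical measures of Lebesgue almost every point converge to the acip if there is one. Otherwise they converge to the singular measure $\nu=\lim_n\frac1n\sum_{i<n}\delta_{c_i}$.
\item The function $\kappa$ takes every value in $(0,+\infty)$ on $\cS_\gamma^\ell$. If $\ell$ is an even integer, every value is taken by a real-analytic map.
\end{enumerate}
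\end{theorem}

The series in (2) is the unimodal counterpart of those in \cite{CGP}, and the necessity of its convergence is \cite[Proposition~5.4]{OV}. At the single value $\kappa(f)=\beta$ the series still decides, but we do not reduce it to an arithmetic condition.

If $f$ has an acip $\mu$, set
\[\Cor_n(f)=\sup\left\{\left|\int\varphi\,(\psi\circ f^n)\,d\mu-\int\varphi\,d\mu\int\psi\,d\mu\right|:\ \|\varphi\|_{\rm Lip}\le1,\ \|\psi\|_\infty\le1\right\}.\]
The rate of mixing is described by the concave function
\[\Psi(s)=\min_{n\ge0}\,b_{2n+1}\Bigl(1+\frac{s}{q_{2n+1}}\Bigr),\qquad s\ge0.\]
We write $A\lesssim B$ if $A\le CB$ for a constant $C$, and $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{theorem}\label{thm:mixing}
Let $f\in\cS_\gamma^\ell$ satisfy $\kappa(f)>\beta$. Then $-\log\Cor_n(f)\asymp\Psi(n)$ for large $n$, and
\[\limsup_{n\to\infty}\frac{\log\Cor_n(f)}{\log n}=1-\frac{\kappa(f)}{\beta},\]
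where the right-hand side is $-\infty$ if $\beta=0$.
\end{theorem}

If $0<\beta<\infty$, every polynomial exponent therefore occurs within the single class $\cS_\gamma^\ell$. For typical angles the rate is stretched exponential.

\begin{corollary}\label{cor:typical}
There is a strictly decreasing function $\theta\colon(1,\infty)\to(0,1)$ such that, for each $\ell>1$, almost every $\gamma$ and every $f\in\cS_\gamma^\ell$, one has $\Cor_n(f)=\exp(-n^{\theta(\ell)+o(1)})$. For $\gamma=(3-\sqrt5)/2$ and every $f\in\cS_\gamma^2$,
\[-\log\Cor_n(f)\asymp n^{\theta_*},\qquad\theta_*=\frac{\log(1+1/\sqrt2)}{\log((3+\sqrt5)/2)}=0.555\ldots\]
\end{corollary}

By \cite[Theorem~1.4]{OV}, these maps never satisfy the Collet--Eckmann condition. The last theorem quantifies this failure. It also shows exactly when the large derivatives criterion of \cite{BRSS} applies.

\begin{theorem}\label{thm:derivative}
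Let $f\in\cS_\gamma^\ell$ and $D_s=|Df^s(c_1)|$. Then $\max_{i\le s}\log D_i\asymp\Psi(s)$ for large $s$, and $\frac1s\log D_s\to0$. Moreover, $D_s\to+\infty$ if and only if $\ell^{a_{2n+1}}=o(b_{2n})$.
\end{theorem}

\subsection{Organization}

Section~\ref{sec:prelim} contains the distortion estimates, the combinatorics and the properties of the weighted denominators that we need. In Section~\ref{sec:scaling} we show that the logarithms of the closest returns and of the critical derivatives satisfy \eqref{eq:b} up to summable relative errors. This produces the invariant $\kappa$.

In Section~\ref{sec:acip} we insert these estimates into the long-branched inducing scheme and obtain the existence criterion and the physical measure. In Section~\ref{sec:range} we deform the map so that its apparent critical order changes at a small scale. This gives all values of $\kappa$ and completes the proof of Theorem~\ref{thm:main}. Sections~\ref{sec:mixing} and~\ref{sec:derivative} treat correlations and critical derivatives.

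\section{Preliminaries}\label{sec:prelim}

Throughout, $u_n=q_{2n}$ and $v_n=q_{2n+1}$, so that
\[v_n=v_{n-1}+a_{2n+1}u_n,\qquad u_{n+1}=u_n+a_{2n+2}v_n.\]
The notation $(x,y)$ or $[x,y]$ does not presuppose $x<y$, and $|A|$ is the Lebesgue measure of $A$.

\subsection{$S$-unimodal maps and distortion}\label{ss:maps}

We keep the conventions of \cite{OV}. An $S$-unimodal map is a $C^1$ map $f\colon I\to I$ with $f(\partial I)\subset\partial I$ and a single critical point $c$, which is an interior maximum. Off $c$ it is $C^3$ with negative Schwarzian derivative, and near $c$ it has the form $-|x|^\ell$ up to $C^3$ changes of coordinates in the source and the target. It has no attracting or parabolic cycle, and no wandering interval. Hence the maximal length $d_j$ of an interval on which $f^j$ is monotone tends to $0$.

We normalize $c=0$ and put
\[h(x)=c_1-f(x),\qquad D_s=|Df^s(c_1)|.\]
The following consequences of negative Schwarzian derivative can be found in \cite[Chapters~II and~IV]{MS}. Let $f^j\colon U\to V$ be a diffeomorphism between intervals.
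\begin{itemize}
\item \emph{Koebe principle.} If $f^j(x)$ and $f^j(y)$ are at distance at least $\eta$ from $\partial V$, then
\[\bigl|\log\bigl(Df^j(x)/Df^j(y)\bigr)\bigr|\le2\eta^{-1}|f^j(x)-f^j(y)|.\]
\item \emph{Minimum principle.} On a compact subinterval of $U$, the minimum of $|Df^j|$ is attained at an endpoint.
\end{itemize}

\subsection{Cutting times, co-cutting times and precritical points}

Let $f\in\cS_\gamma$ be $S$-unimodal. Its cutting times are $S_k=1+\lfloor k/(1-\gamma)\rfloor$, $k\ge0$, and $S_k-S_{k-1}=S_{Q(k)}\in\{1,2\}$. Put $e_m=1$ if $c_m>0$ and $e_m=0$ if $c_m<0$. The kneading sequence $e_1e_2\cdots$ consists of the symbol $1$ followed by the image of $Q(1)Q(2)\cdots$ under $0\mapsto0$, $1\mapsto11$; see \cite[Section~3]{OV}. It is not eventually periodic. Let
\[R(m)=\min\{r\ge1:e_{m+r}\ne e_r\},\qquad\gamma_m=m\gamma-\lfloor m\gamma\rfloor.\]
By a \emph{co-cutting time} we mean an integer $u_n+jv_n$ with $n\ge1$ and $0\le j<a_{2n+2}$. Up to finitely many terms this agrees with the usual definition, by \cite[Theorem~3.8]{OV}. That theorem also contains part (3) below.

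\begin{lemma}\label{lem:comb}
Let $m\ge1$.
\begin{enumerate}[(1)]
\item $m$ is a cutting time if and only if $\gamma_m\ge\gamma$. Also, $e_m=1$ if and only if $\gamma_m<2\gamma$.
\item $R(m)\ge3$ if and only if $\gamma_m<\min\{\gamma,1-2\gamma\}$.
\item If $m=u_n+jv_n$ with $n\ge1$ and $0\le j<a_{2n+2}$, then $R(m)=v_n$, and $\gamma_m<\gamma_i$ for $1\le i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
The number $m$ is a cutting time exactly when $[(m-1)(1-\gamma),m(1-\gamma))$ contains an integer, that is, when $\gamma_m\ge\gamma$. We have $e_m=0$ exactly when $m-1$ and $m$ are both cutting times, that is, when $\gamma_m\ge2\gamma$. This proves (1). Part (2) follows, since $R(m)\ge3$ means $e_{m+1}e_{m+2}=10$.

The inequality in (3) is the one-sided best approximation property of intermediate convergents. Writing $\|\cdot\|$ for the distance to the integers, we have $\|v_n\gamma\|<\gamma_m\le\|u_n\gamma\|<\gamma$. The symbols $e_r$ and $e_{m+r}$ differ exactly when the arc $(\gamma_r,\gamma_r+\gamma_m]$ of $\mathbb R/\mathbb Z$ contains just one of the points $0$ and $2\gamma$. Since $\|r\gamma\|\ge\|u_n\gamma\|$ for $1\le r<v_n$, this arc first contains $0$ for $r=v_n$. It first contains $2\gamma$ two steps later. Hence $R(m)=v_n$.
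\end{proof}

For $x\ne0$ put
\[r(x)=\min\{r\ge1:0\in f^r([0,x])\}.\]
This number is finite because $d_j\to0$. It is a cutting time, and $r(c_m)=R(m)$. The \emph{closest precritical points} $z_k^-<0<z_k^+$, $k\ge0$, satisfy $f(z_k^-)=f(z_k^+)$ and $f^{S_k}(z_k^\pm)=0$. Moreover $r=S_k$ on $[z_k^\pm,z_{k-1}^\pm)$, where $z_{-1}^\pm$ are the endpoints of $I$; see \cite{Br95}. For an integer $s\ge1$ set
\[z(s)=z_k^+\qquad\text{if }S_k\le s<S_{k+1}.\]
Thus, for $x>0$, we have $r(x)>s$ if and only if $x<z(s)$.

Let $W=(z_1^-,z_1^+)$. Then $c_m\in W$ if and only if $R(m)\ge3$. By Lemma~\ref{lem:comb},
\begin{equation}\label{eq:W}
c_m\in W\quad\Longrightarrow\quad\gamma_m<\gamma,\quad c_m>0,\quad\text{and $m$ is not a cutting time}.
\end{equation}
For $k\ge1$, the interval $f^{S_k}((0,z_{k-1}^\pm))$ contains $0$ and has endpoints $c_{S_k},c_{S_{Q(k)}}\notin W$. Together with the obvious case $k=0$, this gives
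\begin{equation}\label{eq:long}
f^{S_k}\text{ maps }(0,z_{k-1}^\pm)\text{ diffeomorphically onto an interval containing }W.
\end{equation}

\subsection{Weighted denominators}

Write \eqref{eq:b} as $b_m=\alpha_m(\ell)b_{m-1}+\alpha'_m(\ell)b_{m-2}$. For $\ell\ge1$ we have $b_{2n}\ge b_{2n-1}$ and $b_{2n+1}\ge b_{2n}/\ell$. Therefore
\begin{equation}\label{eq:bfacts}
b_{2n+2}\ge\Bigl(1+\frac{a_{2n+2}}\ell\Bigr)b_{2n},\qquad t_m:=\frac{\alpha_m(\ell)b_{m-1}}{b_m}\ge\frac1{1+\ell}.
\end{equation}
For $\ell>1$ we also have $\alpha_{2n+1}(\ell)<1/(\ell-1)$, so
\begin{equation}\label{eq:bcomp}
b_{2n+1}\asymp b_{2n},\qquad b_{2n+3}\asymp a_{2n+2}b_{2n+1}.
\end{equation}

\begin{lemma}\label{lem:perturb}
Let $m_0\ge1$, and let $X_m>0$, $m\ge m_0-1$, satisfy
\[X_m=e^{\eta_m}\bigl(\alpha_m(\ell)X_{m-1}+\alpha'_m(\ell)X_{m-2}\bigr)\qquad(m>m_0).\]
Put $\rho_m=X_m/b_m$ and $\Sigma_m=\sum_{m_0<k\le m}|\eta_k|$. Then
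\[e^{-\Sigma_m}\min\{\rho_{m_0-1},\rho_{m_0}\}\le\rho_m\le e^{\Sigma_m}\max\{\rho_{m_0-1},\rho_{m_0}\}.\]
If $\eta_m$ decays exponentially, then $\rho_m$ has a positive finite limit. The convergence is uniform over sequences with common bounds on $|\eta_m|$, $\rho_{m_0-1}$ and $\rho_{m_0}$.
\end{lemma}

\begin{proof}
We have $\rho_m=e^{\eta_m}(t_m\rho_{m-1}+(1-t_m)\rho_{m-2})$, and the bounds follow by induction. If $\eta_m$ decays exponentially, these bounds and \eqref{eq:bfacts} give
\[|\rho_m-\rho_{m-1}|\le\tfrac\ell{1+\ell}|\rho_{m-1}-\rho_{m-2}|+C|\eta_m|.\]
So the differences decay exponentially.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $1\le\ell<\ell'$ and $\rho_m=b_m(\ell')/b_m(\ell)$. Then $\rho_m\to0$ exponentially fast, and $\rho_m\le(1+\ell')\rho_{2n+1}$ for $m\ge2n+1$.
\end{lemma}

\begin{proof}
We have $\rho_m\le t_m\rho_{m-1}+(1-t_m)\rho_{m-2}$, and for odd $m$ the right-hand side may be multiplied by $\ell/\ell'$. Hence $\max\{\rho_{m-1},\rho_m\}$ is nonincreasing, and
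\[\max\{\rho_{2n+1},\rho_{2n+2}\}\le\Bigl(1-\frac{1-\ell/\ell'}{1+\ell}\Bigr)\max\{\rho_{2n-1},\rho_{2n}\}.\]
Finally, $\rho_{2n+2}\le(1+\ell')\rho_{2n+1}$ by the second inequality of \eqref{eq:bfacts} for $\ell'$.
\end{proof}

Let $\ell>1$. Applied to the orders $1$ and $\ell$, the lemma shows that $b_m=o(q_m)$ and that $b_{2k+1}/v_k\gtrsim b_{2n+1}/v_n$ for $k\le n$. Also $b_{2k+1}\gtrsim b_{2n+3}$ for $k>n$. With \eqref{eq:bcomp} we obtain
\begin{equation}\label{eq:Psi}
\Psi(s)\asymp b_{2n+1}\min\{s/v_n,\,a_{2n+2}\}\qquad(v_n\le s\le v_{n+1}).
\end{equation}
The function $\Psi$ is positive, increasing and concave, hence subadditive. It is unbounded, and $\Psi(s)=o(s)$.

\section{Scaling of the closest returns}\label{sec:scaling}

In Section~\ref{sec:range} we shall need estimates that are uniform in the map. Call $\cF\subset\cS_\gamma$ a \emph{regular family} if it is a $C^1$-compact set of $S$-unimodal maps of one interval, with $c=0$, and there are $x_*>0$ and $1<\ell_-\le\ell_+$ such that all its members satisfy
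\begin{equation}\label{eq:regular}
\ell_-\le\frac{xh'(x)}{h(x)}\le\ell_+,\qquad\left|\frac{xh''(x)}{h'(x)}\right|\le\ell_+\qquad(0<x\le x_*).
\end{equation}
The critical order may vary in $\cF$. By nonflatness, a single map of $\cS_\gamma^\ell$ is a regular family.

Fix a regular family. In \S\ref{ss:branches} and \S\ref{ss:recursion}, all constants, and the meaning of ``large'', are uniform over $\cF$. The points $z_k^\pm$ and $c_m$, and the derivatives of a fixed iterate at these points, depend continuously on $f\in\cF$. By Dini's theorem, $z(s)\to0$ uniformly. Put $w_0=z_1^+/2$ and $W'=[z_1^-/2,w_0]$, and fix $s_0$ such that $z(s_0)\le w_0$ on $\cF$. The Koebe principle applies uniformly to the pair $W'\subset W$.

\subsection{Return branches}\label{ss:branches}

\begin{lemma}\label{lem:branch}
Let $m$ be a large co-cutting time.
\begin{enumerate}[(1)]
\item $f^{m-1}$ maps a neighborhood of $c_1$ diffeomorphically onto $W$.
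\item $f^m$ maps an interval $[0,\xi_m]$, with $\xi_m>0$, increasingly onto $[c_m,w_0]$. On this interval
\[f^m(x)-c_m\asymp D_{m-1}h(x),\qquad Df^m(x)\asymp D_{m-1}h'(x),\qquad f^m(x)>x.\]
\item If $s_0\le s<R(m)$, then $z(m+s)\le\xi_m$ and $f^m(z(m+s))=z(s)$. In particular, $D_{m-1}h(z(m+s_0))\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $0<c_m<z(R(m)-1)$, so $c_m$ is small. For $1\le i\le m$, let $U_i$ be the component of $f^{-(m-i)}(W)$ containing $c_i$. For (1) it suffices to show that $0\notin U_i$ for $i<m$. Suppose not, and take the largest $i<m$ with $0\in U_i$. Then $U_{i+r}$ contains both $c_r$ and $c_{i+r}$ for $1\le r\le m-i$. Hence $R(i)\ge m-i$ and $c_{m-i}\in W$. By \eqref{eq:W}, $m-i\ge3$, so $c_i\in W$ as well. Now \eqref{eq:W} gives $\gamma_i,\gamma_{m-i}<1/2$. Thus $\gamma_m=\gamma_i+\gamma_{m-i}>\gamma_i$, contrary to Lemma~\ref{lem:comb}(3).

By (1), $f^m$ maps the right half of $f^{-1}(U_1)$ monotonically onto a component of $W\setminus\{c_m\}$. This component does not contain $0$, because $m$ is not a cutting time. So it is the right-hand component, and $\xi_m$ is defined. The two comparisons follow from the Koebe principle. If $f^m(x)\le x$, then $f^m([0,x])\subset(0,x]$, and no forward image of $[0,x]$ contains $0$. This contradicts $r(x)<\infty$ and proves (2).

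Let $s_0\le s<R(m)$, so that $c_m<z(s)\le w_0$. No point of $[0,\xi_m]$ is mapped to $0$ at the times $1,\ldots,m$, and $z(s)$ is the smallest positive point mapped to $0$ at one of the times $1,\ldots,s$. Hence the preimage of $z(s)$ in $[0,\xi_m]$ is $z(m+s)$. The last assertion follows from (2), since $z(s_0)-c_m\asymp1$.
\end{proof}

We shall follow the quantities
\[\zeta_n=z(v_n),\qquad A_n=D_{u_n-1},\qquad M_n=\zeta_n|Df^{v_n}(\zeta_n)|,\]
and we put $Z_n=-\log\zeta_n$ and $L_n=\log A_n$. The next lemma describes the effect of an even partial quotient.

\begin{lemma}\label{lem:even}
For all $k\ge0$ we have $z_k^+|Df^{S_k}(z_k^+)|\gtrsim1$. In particular, $M_n\gtrsim1$. If $n$ is large and $m=u_n+jv_n$ with $0\le j<a_{2n+2}$, then
\[\zeta_n\le c_m\lesssim\zeta_n,\qquad|Df^{v_n}(c_m)|\asymp M_n/\zeta_n.\]
Consequently,
\begin{equation}\label{eq:even}
\log D_{u_n+jv_n-1}=L_n+j\bigl(Z_n+\log M_n+O(1)\bigr)\qquad(0\le j\le a_{2n+2}).
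\end{equation}
\end{lemma}

\begin{proof}
Put $P=|Df^{S_k}(z_k^+)|$, and let $J$ be the preimage of $W'$ under the branch \eqref{eq:long}. By the Koebe principle, $|Df^{S_k}|\asymp P$ on $J$. So both components of $J\setminus\{z_k^+\}$ have length comparable to $1/P$. Since $0\notin J$, we get $1/P\lesssim z_k^+$.

Now take $S_k=v_n=r(c_m)$. Then $z_k^+\le c_m<z_{k-1}^+$. Since $m+v_n$ is the next co-cutting time, $c_{m+v_n}\in W'$, and so $c_m\in J$. This gives the two estimates, and \eqref{eq:even} follows from the chain rule.
\end{proof}

An odd partial quotient corresponds to a cascade of central returns, which may be almost parabolic. The following estimates do not depend on its length.

\begin{lemma}\label{lem:odd}
Let $n$ be large and $a=a_{2n+1}$. Put $y_j=z(v_{n-1}+ju_n)$ for $0\le j\le a$, so that $y_0=\zeta_{n-1}$ and $y_a=\zeta_n$. Then, for $0\le j<a$,
\begin{gather}
A_nh(y_{j+1})\asymp y_j,\label{eq:odd}\\
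(y_{j+1}/y_a)^{\ell_-}\lesssim y_j/y_a.\label{eq:contract}
\end{gather}
Moreover, $\log M_n\le\log M_{n-1}+C\log Z_n$.
\end{lemma}

\begin{proof}
Put $g=f^{u_n}$, $\delta=c_{u_n}$ and $\xi=\xi_{u_n}$. By Lemma~\ref{lem:branch}, $g(y_{j+1})=y_j$ and
\begin{equation}\label{eq:gap}
y_j-\delta\asymp A_nh(y_{j+1})\qquad(0\le j<a).
\end{equation}
If $2\delta\le\xi$, then $A_nh(2\delta)\asymp g(2\delta)-\delta>\delta$. If $2\delta>\xi$, then $A_nh(2\delta)\ge A_nh(\xi)\asymp w_0-\delta>\delta$. Since $y_a\asymp\delta$, condition \eqref{eq:regular} gives $A_nh(y_a)\gtrsim\delta$ in both cases. By \eqref{eq:gap},
\begin{equation}\label{eq:lastgap}
y_{a-1}-y_a\ge y_{a-1}-\delta\gtrsim\delta\ge y_a.
\end{equation}
Hence $y_j-\delta\asymp y_j$ for all $j<a$, which proves \eqref{eq:odd}. Then \eqref{eq:contract} follows from
\[(y_{j+1}/y_a)^{\ell_-}\le h(y_{j+1})/h(y_a)\asymp y_j/y_{a-1}\le y_j/y_a.\]

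By the chain rule,
\[\frac{M_n}{M_{n-1}}=\prod_{j=0}^{a-1}\frac{y_{j+1}\,g'(y_{j+1})}{y_j}.\]
Each factor is bounded, by Lemma~\ref{lem:branch}(2), \eqref{eq:regular} and \eqref{eq:odd}. Let $i=\lceil\log Z_n/\log\ell_-\rceil\ge1$. It remains to show that, if $a>i$, the product of the factors with $j\ge i$ is bounded. This product equals $y_aDg^{a-i}(y_a)/y_i\le Dg^{a-i}(y_a)$.

Iterating \eqref{eq:contract} gives $\log(y_j/y_a)\le\ell_-^{-j}Z_n+C$, so $y_{i-1}\asymp y_a$. By \eqref{eq:regular} and the Koebe principle for $f^{u_n-1}$, the total variation of $\log g'$ on $[y_a,y_i]$ is therefore bounded. The intervals $[y_j,y_{j-1}]$, $i<j\le a$, tile $[y_a,y_i]$. Hence $g^{a-i}\colon[y_a,y_{a-1}]\to[y_i,y_{i-1}]$ has bounded distortion. By \eqref{eq:lastgap}, $Dg^{a-i}(y_a)\lesssim y_{i-1}/y_a\lesssim1$.
\end{proof}

\subsection{The recursion and the scaling invariant}\label{ss:recursion}

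\begin{proposition}\label{prop:recursion}
There is $\lambda>1$ such that the following holds for large $n$.
\begin{enumerate}[(1)]
\item $L_n\asymp Z_n$, and $Z_{n+k}\gtrsim\lambda^kZ_n$ for $k\ge0$. Also $1+|\log M_n|\lesssim\lambda^{-n/2}Z_n$.
\item $L_{n+1}=e^{O(\lambda^{-n/2})}(a_{2n+2}Z_n+L_n)$.
\item Suppose that $\ell'\in[\ell_-,\ell_+]$, $H\ge1$, and $|\log h(x)-\ell'\log x|\le H$ on $[\zeta_n,\zeta_{n-1}]$. Then
\begin{equation}\label{eq:additive}
Z_n=\alpha_{2n+1}(\ell')L_n+\alpha'_{2n+1}(\ell')Z_{n-1}+O(H),
\end{equation}
and
\[Z_n=e^{O(H/Z_n)}\bigl(\alpha_{2n+1}(\ell')L_n+\alpha'_{2n+1}(\ell')Z_{n-1}\bigr).\]
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:odd} with $j=a-1$,
\begin{equation}\label{eq:Ah}
\zeta_n\lesssim A_nh(\zeta_n)\lesssim1.
\end{equation}
Since $x^{\ell_+}\lesssim h(x)\lesssim x^{\ell_-}$, this gives $(\ell_--1)Z_n-C\le L_n\le\ell_+Z_n+C$. So $L_n\asymp Z_n$. By \eqref{eq:even} and $M_n\gtrsim1$, we have $L_{n+1}\ge L_n+Z_n-C\ge\lambda L_n$ for some $\lambda>1$. This gives the growth of $Z_n$. Summing the last estimate of Lemma~\ref{lem:odd} from a fixed level, we get
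\[1+|\log M_n|\lesssim n\log Z_n\lesssim\lambda^{-n/2}Z_n.\]
This proves (1), and (2) follows from \eqref{eq:even}.

Under the hypothesis of (3), \eqref{eq:odd} reads
\[-\log y_{j+1}=\frac{L_n-\log y_j}{\ell'}+O(H).\]
We iterate this relation $a_{2n+1}$ times. The errors are dominated by a geometric series, and we obtain \eqref{eq:additive}. Both $Z_n$ and the main term in \eqref{eq:additive} are comparable to $L_n$, whatever the value of $H$. Their ratio thus lies in a fixed compact subset of $(0,\infty)$, and its logarithm is $O(H/Z_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(1)]
Take $\cF=\{f\}$, $\ell'=\ell$ and $H$ constant. By Proposition~\ref{prop:recursion}, the sequence
\begin{equation}\label{eq:X}
X_{2n}=L_n,\qquad X_{2n+1}=Z_n
\end{equation}
satisfies the hypothesis of Lemma~\ref{lem:perturb} with exponentially small errors. Hence $Z_n/b_{2n+1}$ has a positive finite limit. By Lemma~\ref{lem:even}, $c_{u_n}\asymp\zeta_n$, so this limit is $\kappa(f)$.
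\end{proof}

\subsection{The position of all closest precritical points}

\begin{proposition}\label{prop:profile}
Let $f\in\cS_\gamma^\ell$.
\begin{enumerate}[(1)]
\item $-\log z(s)\asymp\Psi(s)$ for large $s$.
\item For $p\ge0$, the series $\sum_ss^pz(s)$ converges if and only if $\sum_nv_n^{p+1}\zeta_n$ converges. The latter converges if $(p+1)\beta<\kappa(f)$, and has unbounded terms if $(p+1)\beta>\kappa(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n$ be large, so that in particular $u_n+s_0\le v_n$. Lemma~\ref{lem:branch}(3) gives
\begin{equation}\label{eq:marks}
z(u_n+jv_n+s_0)^\ell\asymp1/D_{u_n+jv_n-1}\qquad(1\le j\le a_{2n+2}).
\end{equation}
By \eqref{eq:even} and Proposition~\ref{prop:recursion}(1), $-\log z(u_n+jv_n+s_0)\asymp jZ_n$. At $v_n$ and $v_{n+1}$, the function $-\log z$ takes the values $Z_n\asymp b_{2n+1}$ and $Z_{n+1}\asymp a_{2n+2}b_{2n+1}$. Since $z$ is monotone, (1) follows from \eqref{eq:Psi}.

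The ranges $v_n/2<s\le v_n$ are disjoint, and each contributes at least a constant times $v_n^{p+1}\zeta_n$ to the first series in (2). For the converse we prove
\begin{equation}\label{eq:block}
\sum_{v_n\le s<v_{n+1}}s^pz(s)\lesssim v_n^{p+1}\zeta_n+v_{n+1}^{p+1}\zeta_{n+1}.
\end{equation}
By Lemma~\ref{lem:even} and \eqref{eq:Ah}, the right-hand side of \eqref{eq:marks} is at most $A_n^{-1}(C\zeta_n)^j\lesssim\zeta_n^\ell(C\zeta_n)^{j-1}$. Hence $z((j+1)v_n)\lesssim2^{-j}\zeta_n$ for $0\le j\le a_{2n+2}$, and so
\begin{equation}\label{eq:fast}
z(s)\lesssim2^{-s/v_n}\zeta_n\qquad(v_n\le s\le v_n+u_{n+1}).
\end{equation}
This range contributes $O(v_n^{p+1}\zeta_n)$.

For the remaining range, let $a=a_{2n+3}$ and $y_j=z(v_n+ju_{n+1})$. By \eqref{eq:contract}, there is a constant $K$ such that $y_{j+1}\le y_j/2$ whenever $y_j\ge Ky_a$. Thus $y_j\le2^{1-j}y_1+K\zeta_{n+1}$ for $1\le j\le a$. The contribution of this range is at most a constant times
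\[u_{n+1}^{p+1}\sum_{j=1}^aj^py_j\lesssim u_{n+1}^{p+1}y_1+v_{n+1}^{p+1}\zeta_{n+1}.\]
By \eqref{eq:fast}, $u_{n+1}^{p+1}y_1\lesssim v_n^{p+1}\zeta_n$. This proves \eqref{eq:block}. The last assertion of (2) holds because $Z_n\sim\kappa(f)b_{2n+1}$ and $b_{2n+1}$ grows at least exponentially.
\end{proof}

\section{Absolutely continuous invariant probability measures}\label{sec:acip}

Fix $f\in\cS_\gamma^\ell$. We use Bruin's inducing scheme for long-branched maps \cite{Br94}. We include its construction, since we need a version with full branches and control of the tails.

\subsection{The induced map}

Let $E_k^\pm=(z_k^\pm,z_{k-1}^\pm)$ for $k\ge1$, and let $T_i^\pm=(0,z_i^\pm)$ for $i=0,1$. By nonflatness, $|E_k^-|\asymp|E_k^+|$. Define $F=f^{S_{k-1}}$ on $E_k^\pm$. Then $F(E_k^+)=F(E_k^-)$ is one of the two intervals $T_{Q(k)}^\pm$. Thus $F$ is a Markov map of $T_0^-\cup T_0^+$, and its iterates are defined outside a countable set.

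By \eqref{eq:long}, $z_k^\pm$ has a neighborhood $B_k^\pm\subset(0,z_{k-1}^\pm)$ which $f^{S_k}$ maps diffeomorphically onto $W$. Put
\[\widehat E_k^\pm=B_{k-1}^\pm\cup E_k^\pm\cup B_k^\pm,\qquad\widehat T_i^\pm=W\cup T_i^\pm\cup B_i^\pm.\]
The open interval $\widehat T_i^\pm$ contains the closure of $T_i^\pm$. If $F(E_k^\pm)=T$, then $f^{S_{k-1}}$ maps $\widehat E_k^\pm\subset(0,z_{k-2}^\pm)$ diffeomorphically onto $\widehat T$. If $E_k^\pm\subset T_i^\pm$, then $\widehat E_k^\pm\subset\widehat T_i^\pm$. By induction, every branch of every $F^j$ extends to a diffeomorphism onto one of the four intervals $\widehat T_i^\pm$. The Koebe principle therefore applies uniformly to all these branches.

Define $k_j(x)$ by $F^j(x)\in E_{k_j(x)}^\pm$. If $J$ is the domain of a branch of $F^j$, bounded distortion gives
\begin{equation}\label{eq:conditional}
|\{x\in J:k_j(x)=k\}|\lesssim|J|\,|E_k^+|,
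\end{equation}
and the reverse estimate holds for $k\ge2$. In particular, a branch domain of $F^{j+1}$ fills at most a fixed proportion, less than $1$, of the branch domain of $F^j$ containing it. So $\inf|DF^j|$ grows exponentially.

Let $Y=F(E_2^+)$, and put
\[N=1+\min\{j\ge0:k_j=2\},\qquad\tau=\sum_{j<N}S_{k_j-1},\qquad G=F^N=f^\tau.\]
The measure of $\{N>j\}$ decays exponentially. Almost every point of $I$ eventually enters $Y$. Indeed, a point that never enters $(z_0^-,z_0^+)$ is mapped into $\{y:f^i(y)\le0\text{ for all }i\ge0\}$, and this set is a single point because $d_j\to0$.

From now on we regard $N$, $\tau$ and $G$ as defined on $Y$. The map $G\colon Y\to Y$ has full branches, its iterates satisfy a uniform Koebe estimate, and one of them is uniformly expanding. It therefore preserves an ergodic probability measure with a Lipschitz density $\varrho\asymp1$; see \cite[Chapter~V]{MS}. By \eqref{eq:long}, $f^{S_2}(Y)\supset W$.

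The values of $\tau$ include $2$ and $S_{k-1}+2$ for all $k\ge3$. Since $Q$ vanishes infinitely often, one of these values is odd. Hence $\gcd\tau=1$.

\begin{lemma}\label{lem:tails}
For $p\ge0$, $\tau\in L^{p+1}$ if and only if $\sum_ss^pz(s)<\infty$. Moreover, $e^{\eta\Psi(\tau)}\in L^1$ for some $\eta>0$.
\end{lemma}

\begin{proof}
Since $z(s)=|\{x>0:r(x)>s\}|$, the series converges if and only if $\Sigma=\sum_kS_{k-1}^{p+1}|E_k^+|$ is finite. This condition is necessary because $\tau\ge S_{k_0-1}$. Conversely, $\{N>j\}$ is a union of branch domains of $F^j$. So \eqref{eq:conditional} and Minkowski's inequality give
\[\|\tau\|_{p+1}\lesssim\sum_{j\ge0}\bigl(\Sigma\,|\{N>j\}|\bigr)^{1/(p+1)},\]
which is finite when $\Sigma$ is.

By Proposition~\ref{prop:profile}(1), $e^{\eta_0\Psi(s)}\lesssim z(s)^{-1/2}$ for some $\eta_0>0$. Hence
\[\sum_ke^{\eta_0\Psi(S_{k-1})}|E_k^+|\lesssim\int_0^{z_0^+}x^{-1/2}\,dx<\infty.\]
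By \eqref{eq:conditional}, the integral of $\exp(\eta_0\sum_{i<j}\Psi(S_{k_i-1}))$ is at most $C^j$ for $j\ge1$. Since $\Psi$ is subadditive,
\[|\{\Psi(\tau)>t\}|\le|\{N>j\}|+C^je^{-\eta_0t}.\]
Taking $j$ to be a small multiple of $t$, rounded up, we see that $\Psi(\tau)$ has exponential tails.
\end{proof}

\subsection{The physical measure}

Let $\Omega$ be the closure of the critical orbit. By \eqref{eq:W}, it is disjoint from $T_1^-$. By Lemma~\ref{lem:comb}(1) and the equidistribution of $(\gamma_m)$, every finite word has a frequency in the kneading sequence. As $d_j\to0$, the limit $\nu=\lim_n\frac1n\sum_{i<n}\delta_{c_i}$ exists. It is supported in $\Omega$.

The map $f^{r(x)}$ is monotone on $[0,x]$, so $|f^i(x)-c_i|\le d_{r(x)-i}$ for $i\le r(x)$. Consequently, for each continuous $\varphi$ and each $\eta>0$ there is $C$ such that
\begin{equation}\label{eq:shadow}
\Bigl|\sum_{i<n}\varphi(f^i(x))-n\int\varphi\,d\nu\Bigr|\le\eta n+C\qquad\text{whenever }n\le r(x).
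\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(2) and (3)]
By Lemma~\ref{lem:even}, Proposition~\ref{prop:profile}(2) and Lemma~\ref{lem:tails}, the series $\sum_nv_nc_{u_n}$ converges if and only if $\tau\in L^1$. It converges if $\kappa(f)>\beta$ and diverges if $\kappa(f)<\beta$.

If $\bar\tau=\int\tau\varrho\,dx$ is finite, then
\[\mu=\frac1{\bar\tau}\sum_{i\ge0}f^i_*\bigl(\mathbf 1_{\{\tau>i\}}\varrho\,dx\bigr)\]
is an ergodic acip whose density is bounded below on $Y$. Almost every point of $Y$, and hence of $I$, is generic for $\mu$. In particular, $\mu$ is the only acip.

Suppose that $\tau\notin L^1$. Let $\tau_j$ and $N_j$ be the Birkhoff sums of $\tau$ and $N$ under $G$. Almost everywhere, $\tau_j/j\to\infty$, while $N_j/j$ has a finite limit. If $\tau_j\le n<\tau_{j+1}$, the orbit up to time $n$ consists of at most $N_{j+1}=o(n)$ steps of $F$, the last one possibly incomplete. Estimate \eqref{eq:shadow} applies to each of these steps. Hence the empirical measures of almost every point converge to $\nu$. By dominated convergence, an acip would have to equal $\nu$.

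On the other hand, $G$ is ergodic and $f^{S_2}(Y)\supset W$, so almost every orbit visits $T_1^-$. Since $\Omega$ is forward invariant and disjoint from $T_1^-$, we have $|\Omega|=0$. Thus $\nu$ is singular and there is no acip.
\end{proof}

Singular physical measures caused by long shadowing of the critical orbit go back to Hofbauer and Keller \cite{HK}.

\section{The range of the scaling invariant}\label{sec:range}

We now construct maps of critical order $\ell$ that behave like maps of order $\ell+\sigma$ above a small scale $\e$. Put $\sigma_0=(\ell-1)/2$. For $(t,\sigma,\e)\in[1,2]\times[-\sigma_0,\sigma_0]\times[0,1]$, define on $[-1,1]$
\[\Phi(x)=\int_0^{|x|}y^{\ell-1}(y^2+\e^2)^{\sigma/2}\,dy,\qquad f_{t,\sigma,\e}(x)=t-1-t\,\frac{\Phi(x)}{\Phi(1)}.\]
These maps depend continuously on the parameters in the $C^1$ topology. If $\e>0$, then $\Phi(x)/|x|^\ell$ is positive and real-analytic. So the critical order is $\ell$, and the map is real-analytic when $\ell$ is an even integer. If $\e=0$, the order is $\ell+\sigma$. Let $\cF$ be the set of those maps $f_{t,\sigma,\e}$ that belong to $\cS_\gamma$.

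\begin{lemma}\label{lem:family}
The set $\cF$ is a regular family, with $\ell_\pm=\ell\pm\sigma_0$. For each $\e$, the set of pairs $(t,\sigma)$ with $f_{t,\sigma,\e}\in\cF$ has a connected subset that meets both lines $\sigma=\pm\sigma_0$.
\end{lemma}

\begin{proof}
For $x>0$ let
\[\chi(x)=\frac{x\Phi''(x)}{\Phi'(x)}=\ell-1+\frac{\sigma x^2}{x^2+\e^2}\in[\sigma_0,3\sigma_0].\]
We have $|x\chi'|\le\sigma_0/2$. Hence the Schwarzian derivative, which equals $(x\chi'-\chi-\chi^2/2)/x^2$, is negative. Integrating $(x\Phi')'=(1+\chi)\Phi'$ gives \eqref{eq:regular} on $(0,1]$.

A map in $\cF$ is concave and has $t>1$, so its fixed point $-1$ is repelling. By Singer's theorem \cite[Section~II.6]{MS}, an attracting or parabolic cycle would attract $0$. This is impossible, since $0$ is not periodic and the kneading sequence is not eventually periodic.

Consider a limit of maps in $\cF$. Its critical point is not periodic, for otherwise all $C^1$-nearby maps would have an attracting cycle. So the signs of all the points $c_m$ pass to the limit, and $\cF$ is compact.

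For $t=1$ the critical point is fixed, and for $t=2$ the kneading sequence is $1000\cdots$. By the intermediate value theorem for kneading sequences in $C^1$ families \cite[Theorem~III.1.4]{CE}, every path of parameters from $t=1$ to $t=2$ meets $\cF$. A compact subset of a rectangle that meets every path between two opposite sides contains a connected set joining the other two sides. This proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}(4)]
Let $f=f_{t,\sigma,\e}\in\cF$ with $\e>0$ small. All constants below are uniform over $\cF$. Since $h(x)\asymp x\Phi'(x)$,
\[\log h(x)=\ell\log x+\sigma\log\max\{x,\e\}+O(1)\qquad(0<x\le1).\]
Fix a level $n_0$ from which Proposition~\ref{prop:recursion} holds, and let $n_1$ be the largest $n$ with $\zeta_n\ge\e$. By compactness, $L_{n_0}\asymp Z_{n_0}\asymp1$, and $n_1\to\infty$ uniformly as $\e\to0$.

For $n_0<n\le n_1$, Proposition~\ref{prop:recursion}(3) applies with $\ell'=\ell+\sigma$ and $H=O(1)$. Lemma~\ref{lem:perturb}, applied to \eqref{eq:X} with the order $\ell+\sigma$, gives
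\[Z_{n_1}\asymp L_{n_1}\asymp b_{2n_1}(\ell+\sigma).\]
For every $n>n_0$, Proposition~\ref{prop:recursion}(3) also applies with $\ell'=\ell$ and $H=O(|\log\e|)$. Since $Z_{n_1+1}>|\log\e|$, part (1) of that proposition gives
\[\sum_{n>n_1}\frac{|\log\e|}{Z_n}\lesssim1.\]
We apply Lemma~\ref{lem:perturb} again, now with the order $\ell$ and $m_0=2n_1+1$, and obtain
\[\kappa(f)\asymp\frac{b_{2n_1}(\ell+\sigma)}{b_{2n_1}(\ell)}.\]
By Lemma~\ref{lem:compare}, as $\e\to0$ this tends to $0$ for $\sigma=\sigma_0$ and to $+\infty$ for $\sigma=-\sigma_0$.

For fixed $\e>0$, the continuous functions $Z_n/b_{2n+1}(\ell)$ of $(t,\sigma)$ converge uniformly to $\kappa$, by Lemma~\ref{lem:perturb}. So $\kappa$ is continuous on the connected set of Lemma~\ref{lem:family}. Its image is an interval, and this interval contains any given positive number once $\e$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
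By Theorem~\ref{thm:kappa}, all maps of $\cS_\gamma^\ell$ have an acip if and only if $\beta=0$, and some map has one if and only if $\beta<\infty$. We have $q_{2n+1}\le\prod_{k\le2n+1}2a_k$. By \eqref{eq:bfacts}, $\prod_{k\le n}a_{2k}\le\ell^nb_{2n}$ and $n\lesssim\log b_{2n}$. Therefore
\[\log a_{2n+1}\le\log q_{2n+1}\le\sum_{k\le n}\log a_{2k+1}+O(\log b_{2n}).\]
Also $\sum_{k\le n}b_{2k}\asymp b_{2n}\asymp b_{2n+1}$. Hence $\beta=0$ is equivalent to $\log a_{2n+1}=o(b_{2n})$, and $\beta<\infty$ is equivalent to $\log a_{2n+1}=O(b_{2n})$.
\end{proof}

\section{Decay of correlations}\label{sec:mixing}

Assume that $\tau\in L^1$. Let $\Delta=\{(x,i):x\in Y,\ 0\le i<\tau(x)\}$ be the Young tower \cite{Yo}, with tower map $\hat f$ and projection $\pi(x,i)=f^i(x)$. The measure $\hat\mu$ with density $\varrho/\bar\tau$ on each level projects to $\mu$.

\subsection{Upper bounds}

We use the operator renewal method of Sarig \cite{Sa} and Gou\"ezel \cite{Go}. A \emph{weight} is a nondecreasing sequence $w(n)\ge1$, $n\ge0$, with $w(m+n)\le w(m)w(n)$ and $w(n)^{1/n}\to1$. A power series $\sum_nB_nt^n$ is \emph{$w$-summable} if $\sum_nw(n)\|B_n\|<\infty$.

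The characters of the algebra of scalar $w$-summable series are the evaluations at points of the closed unit disk. The theorem of Bochner and Phillips \cite{BP} therefore gives the following Wiener lemma. If a $w$-summable series with coefficients in a unital Banach algebra is invertible at every point of the closed unit disk, then its inverse is $w$-summable.

\begin{lemma}\label{lem:renewal}
If $w$ is a weight and $\tau w(\tau)\in L^1$, then $\Cor_n(f)\lesssim1/w(n)$.
\end{lemma}

\begin{proof}
The hypothesis gives
\begin{equation}\label{eq:wsum}
\sum_{k\ge0}w(k)\,|\{\tau\ge k\}|<\infty.
\end{equation}
Let $\cR_j$ be the transfer operator of $G|_{\{\tau=j\}}$ with respect to Lebesgue measure, acting on Lipschitz functions on $Y$. Put $\cR(t)=\sum_j\cR_jt^j$. Since $G$ is a Gibbs--Markov map with full branches and $\gcd\tau=1$, the following facts are standard \cite{Sa,Go}:
\begin{itemize}
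\item $\|\cR_j\|\lesssim|\{\tau=j\}|$;
\item $1$ is a simple isolated eigenvalue of $\cR(1)$, with spectral projection $\Pi v=\varrho\int_Yv\,dx$;
\item $\Id-\cR(t)$ is invertible for $|t|\le1$, $t\ne1$.
\end{itemize}
By \eqref{eq:wsum}, the series
\[\cB(t)=\frac{\cR(1)-\cR(t)}{1-t}\,\Pi+(\Id-\cR(t))(\Id-\Pi)\]
is $w$-summable. It satisfies $\Id-\cR(t)=\cB(t)\bigl((1-t)\Pi+\Id-\Pi\bigr)$, so it is invertible for $t\ne1$. At $t=1$ we have $\Pi\cB(1)=\bar\tau\Pi$, and $\cB(1)$ restricts to the automorphism $\Id-\cR(1)$ of $\ker\Pi$. So $\cB(1)$ is invertible too, and $\cB^{-1}$ is $w$-summable.

Let $\|\varphi\|_{\rm Lip}\le1$ and $\int\varphi\,d\mu=0$. It suffices to bound the total variation of $\hat f^n_*((\varphi\circ\pi)\hat\mu)$. The part of $(\varphi\circ\pi)\hat\mu$ that first arrives in the base at time $k\ge1$ arrives with density
\[U_k=\bar\tau^{-1}\sum_{j\ge k}\cR_j\bigl(\varrho\cdot\varphi\circ f^{j-k}\bigr).\]
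For $x,y$ in one branch domain of $G$ and $i<\tau(x)$, the Koebe principle for $f^{\tau-i}$ gives $|f^i(x)-f^i(y)|\lesssim|G(x)-G(y)|$. Hence $\|U_k\|\lesssim|\{\tau\ge k\}|$, and $U(t)=\sum_kU_kt^k$ is $w$-summable. Since $\varphi$ has mean zero, $\Pi U(1)=0$.

Let $V_n$ be the density on the base at time $n\ge1$, and put $V_0=0$. Then $V_n=U_n+\sum_{j<n}\cR_jV_{n-j}$. Thus $V(t)=\sum_nV_nt^n$ satisfies
\[(1-t)V(t)=\bigl(\Pi+(1-t)(\Id-\Pi)\bigr)\cB(t)^{-1}U(t).\]
The right-hand side is $w$-summable, and its value at $t=1$ is $\bar\tau^{-1}\Pi U(1)=0$. So $V_n=-\sum_{k>n}(V_k-V_{k-1})$ has norm $O(1/w(n))$.

Splitting according to the last visit to the base, we bound the total variation at time $n$ by a constant times
\[\sum_{k>n}|\{\tau\ge k\}|+\sum_{j=1}^n\frac{|\{\tau>n-j\}|}{w(j)}.\]
This is $O(1/w(n))$, by \eqref{eq:wsum} and the inequality $1/w(j)\le w(n-j)/w(n)$.
\end{proof}

\subsection{Lower bounds}

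The first estimate below tests correlations on an interval of monotonicity, an idea used by Nowicki and Sands \cite{NS}. The second uses Melbourne's large deviation theorem \cite{Me}, which reads as follows. Let $\mu$ be ergodic, $\varphi$ bounded and $p>0$. Suppose that the correlation of $\varphi$ with $\psi\circ f^n$ is $O(n^{-p}\|\psi\|_\infty)$, uniformly in $\psi\in L^\infty$. Then, for each $\eta>0$,
\[\mu\Bigl\{\Bigl|\frac1n\sum_{i<n}\varphi\circ f^i-\int\varphi\,d\mu\Bigr|>\eta\Bigr\}=O(n^{-p}).\]

\begin{lemma}\label{lem:lower}
We have $\Cor_n(f)\gtrsim z(n)^2$ for $n\ge2$. If $\Cor_n(f)=O(n^{-p})$ with $p>0$, then $z(s)=O(s^{-p-1})$.
\end{lemma}

\begin{proof}
Since $f^{S_2}(Y)\supset W$, both intervals $T_1^\pm$ have positive $\mu$-measure. The interval $J_n=\{x\in Y:r(x)>n\}$ has length comparable to $z(n)$, and $f^n(J_n)$ lies on one side of $0$. Let $\psi$ be the indicator function of the other side, and let $\varphi=\dist(\cdot,I\setminus J_n)$. Then $\varphi\cdot\psi\circ f^n=0$, while $\int\varphi\,d\mu\int\psi\,d\mu\gtrsim|J_n|^2$. This proves the first claim.

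Next let $\varphi=\dist(\cdot,\Omega)$, so that $\int\varphi\,d\nu=0<\int\varphi\,d\mu$. On $J_{2n+2}$ we have $\tau>2n$. Hence the set $\{(x,i):x\in J_{2n+2},\ 0\le i<n\}$ has $\hat\mu$-measure comparable to $nz(2n+2)$. By \eqref{eq:shadow}, $\sum_{j<n}\varphi\circ f^j=o(n)$ uniformly on its projection. Melbourne's theorem gives $nz(2n+2)=O(n^{-p})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Let $p>0$ satisfy $(p+1)\beta<\kappa(f)$. By Proposition~\ref{prop:profile}(2) and Lemma~\ref{lem:tails}, $\tau\in L^{p+1}$. Lemma~\ref{lem:renewal} with $w(n)=(1+n)^p$ gives $\Cor_n(f)=O(n^{-p})$. Conversely, suppose this bound holds for some $p>0$. By Lemma~\ref{lem:lower}, the sequence $v_n^{p+1}\zeta_n$ is bounded, so $(p+1)\beta\le\kappa(f)$. This determines the polynomial exponent.

By Lemma~\ref{lem:tails} and H\"older's inequality, $\tau e^{\eta\Psi(\tau)}\in L^1$ for small $\eta>0$. The sequence $e^{\eta\Psi(n)}$ is a weight, so $\Cor_n(f)\lesssim e^{-\eta\Psi(n)}$. Lemma~\ref{lem:lower} and Proposition~\ref{prop:profile}(1) give $\Cor_n(f)\ge e^{-C\Psi(n)}$ for large $n$.
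\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:typical}]
The vector $(b_{2n},b_{2n+1})$ is the image of $(b_{2n-2},b_{2n-1})$ under a positive matrix that depends on $(a_{2n},a_{2n+1})$ and has norm $O(a_{2n})$. These matrices form a log-integrable cocycle over the square of the Gauss map, which is ergodic. By the Furstenberg--Kesten theorem and \eqref{eq:bcomp}, $\frac1n\log b_n$ has an almost surely constant limit. By L\'evy's theorem, so does $\frac1n\log q_n$. Let $\theta(\ell)$ be the quotient of these limits.

By \eqref{eq:bfacts} and Lemma~\ref{lem:compare}, $\theta$ is strictly decreasing and takes values in $(0,1)$. For almost every $\gamma$ we have $\beta=0$, and $\Psi(s)=s^{\theta(\ell)+o(1)}$ by \eqref{eq:Psi}.

For $\gamma=[2,1,1,\ldots]$ and $\ell=2$, the matrix is $\left(\begin{smallmatrix}1&1\\1/2&1\end{smallmatrix}\right)$, with leading eigenvalue $1+1/\sqrt2$. Also $v_n\asymp((3+\sqrt5)/2)^n$. Hence $\beta=0$ and $\Psi(s)\asymp s^{\theta_*}$. In both cases Theorem~\ref{thm:mixing} applies.
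\end{proof}

\section{Growth of derivatives along the critical orbit}\label{sec:derivative}

Fix $f\in\cS_\gamma^\ell$. The results of Section~\ref{sec:scaling} control $D_s$ at co-cutting times. The next lemma gives a lower bound at the times in between.

\begin{lemma}\label{lem:between}
There is $\eta>0$ such that $D_{m+i}\ge D_m\min\{D_i,\eta\}$ for every large co-cutting time $m$ and all $0\le i<R(m)$.
\end{lemma}

\begin{proof}
We have $D_{m+i}=D_m|Df^i(c_{m+1})|$. Let $S_k$ be the first cutting time larger than $i$. Then $S_k\le R(m)$ and $S_k-i\le2$. Since $|f'|$ is bounded, $|Df^i(f(x))|\gtrsim|Df^{S_k}(x)|$ for all $x$.

If $S_k=R(m)$, Lemma~\ref{lem:even} gives $|Df^i(c_{m+1})|\gtrsim1$. If $S_k<R(m)$, then $0<c_m<z_k^+$, and $f^i$ has no critical point on $[f(z_k^+),c_1]$. By the minimum principle,
\[|Df^i(c_{m+1})|\ge\min\{D_i,|Df^i(f(z_k^+))|\}.\]
The second entry is bounded below, again by Lemma~\ref{lem:even}.
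\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
Let $m=u_n+jv_n$, with $0\le j<a_{2n+2}$, be a large co-cutting time. By \eqref{eq:even} and \eqref{eq:Psi},
\[\log D_{m-1}\asymp(j+1)Z_n\asymp\Psi(m),\]
and these quantities are comparable at consecutive co-cutting times. By Lemma~\ref{lem:branch}(1) and the Koebe principle, $|Df^{m-1-i}(c_{i+1})|\gtrsim|W'|/|I|$ for $0\le i<m$. Hence $D_i\lesssim D_{m-1}$ for $i<m$. Placing $s$ between two consecutive co-cutting times, we obtain $\max_{i\le s}\log D_i\asymp\Psi(s)$. Since $\Psi(s)=o(s)$, it follows that $\limsup\frac1s\log D_s\le0$.

By Lemma~\ref{lem:even} and \eqref{eq:Ah},
\begin{equation}\label{eq:Dm}
D_m\asymp D_{m-1}\zeta_n^{\ell-1}\ge A_n\zeta_n^{\ell-1}\asymp D_{u_n}\gtrsim1.
\end{equation}
Given $\e>0$, choose a large co-cutting time $m_1$ such that $D_m\ge e^{-\e m}$ for all co-cutting times $m\ge m_1$. Let $\eta'=\min\{\eta,D_0,\ldots,D_{m_1}\}>0$. Every $s\ge m_1$ has the form $m+i$, with $m\ge m_1$ a co-cutting time and $0\le i<R(m)$. By Lemma~\ref{lem:between} and induction, $D_s\ge\eta'e^{-\e s}$ for all $s$. Thus $\frac1s\log D_s\to0$.

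If $D_{u_n}\to\infty$, then by \eqref{eq:Dm} the same induction works with $\e=0$, and $D_{m+i}\ge\eta'D_m\to\infty$. So $D_s\to\infty$ if and only if $D_{u_n}\to\infty$. By \eqref{eq:additive},
\[\log D_{u_n}=L_n-(\ell-1)Z_n+O(1)=\ell^{-a_{2n+1}}\bigl(L_n-(\ell-1)Z_{n-1}\bigr)+O(1).\]
By \eqref{eq:Ah}, the expression in parentheses lies between $L_n-L_{n-1}-C$ and $L_n$. Since $L_n\ge\lambda L_{n-1}$, it is comparable to $L_n\asymp b_{2n}$. Hence $D_{u_n}\to\infty$ if and only if $\ell^{-a_{2n+1}}b_{2n}\to\infty$.
\end{proof}

\end{document}
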